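# Efficiency of the Homotopy Method under Smoothed Analysis: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attias, Dagan, Daskalakis, Yao and Zampetakis proved that predictor–corrector path following solves randomly perturbed fixed-point problems and variational inequalities on the $n$-dimensional unit ball in time $2^{O(n)}\mathrm{poly}(1/p)/\varepsilon$, with probability $1-p$. We give a short, self-contained proof of this theorem. Their argument bounds the length of the path and its worst condition number separately. We bound neither. With a locally chosen step size, the number of steps is controlled by the volume of the set where the homotopy is small, and Fubini's theorem bounds the expectation of this volume. The proof needs no density assumption on derivatives, and it gives the stronger bound $2^{O(n)}\log(1/\varepsilon)$ on the expected running time. We also derive the same authors' cover-based bounds, including the one for Nash equilibria, from one short lemma.

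## 1 Introduction

Every continuous map from a closed ball to itself has a fixed point, by Brouwer's theorem. Locating one is hard: in the worst case, even an approximate fixed point of a Lipschitz map takes exponentially many queries in the dimension [HPV89, Rub16].

For smooth maps, a standard approach is the *homotopy method* [KLY76, CMY78, AG03]. It deforms a trivial problem into the given one and traces the resulting curve of solutions with tangent steps and Newton corrections. The method is slow when this curve is long or passes close to a singularity.

Smoothed analysis [ST04] asks whether such behavior survives a random perturbation of the input. Attias, Dagan, Daskalakis, Yao and Zampetakis [ADD+25] answered this for the homotopy method by controlling the two obstacles one at a time. Their proof takes more than a dozen lemmas. It includes a joint small-ball estimate for the value and the least singular value of the homotopy, nets on spherical bands, a weighted union bound, and a cell-by-cell length estimate.

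**Question 1.1.** Can the running time be bounded directly, without first proving that the whole path is well conditioned?

**This Work.** We show that it can.

- **Homotopy Path Following (Theorems 1.5 and 1.6).** Four short lemmas prove the homotopy theorem of [ADD+25], with one hypothesis fewer and a better bound. Only one of them involves probability.
- **Cover-Based Search (Theorem 1.7).** Independently, one pruning lemma gives the other two upper bounds of [ADD+25]. It avoids their enumeration of supports and their treatment of densities on the boundary sphere.

### 1.1 Main Results

Let $\mathcal B$ be the closed Euclidean unit ball of $\mathbb R^n$, and let $\omega_n$ be its volume. Unmarked norms are Euclidean or operator norms. The letter $\mathcal C$ denotes an absolute constant that may change between occurrences. As in [ADD+25], time counts oracle calls and exact real operations, including square roots.

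#### 1.1.1 Fixed Points and Variational Inequalities

**Definition 1.2.** For $F:\mathcal B\to\mathbb R^n$, a point $x\in\mathcal B$ is an *$\varepsilon$-approximate solution of the variational inequality* (VI) if
$$\operatorname{gap}(x):=\max_{y\in\mathcal B}\langle F(x),y-x\rangle=\|F(x)\|-\langle F(x),x\rangle\le\varepsilon .$$
For $G:\mathcal B\to\mathcal B$, it is an *$\varepsilon$-approximate fixed point* if $\|G(x)-x\|\le\varepsilon$.

The map $F$ is random. The parameters below and all our algorithms are deterministic.

**Assumption 1.3 (Regularity).** (i) $\|F\|\le L_0$ and $F$ is $L_1$-Lipschitz. (ii) The Jacobian $J_F$ is $L_2$-Lipschitz.

**Assumption 1.4 (Bounded Density).** For each $x\in\mathcal B$, the vector $F(x)$ has density at most $P_v$.

Throughout, we write
$$a=L_0+L_1,\qquad V=P_v\,\omega_n a^n .$$
Since $F(x)$ lies in a ball of radius $a$, we have $V\ge1$. The theorem to be reproved is the following.

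**Theorem 1.5 ([ADD+25, Theorem 4.17, the formal version of Theorem 1.14]).** *Let $n\ge2$, and suppose that Assumptions 1.3 and 1.4 hold. Suppose also that $(F(x),u^\top J_F(x))$ and $(F(x),J_F(x)u)$ have densities at most $P_d$, for every $x$ and every unit vector $u$. For $0<p<1$, there is a deterministic algorithm with oracles for $F$ and $J_F$ that, with probability at least $1-p$, finds an $\varepsilon$-approximate VI solution in time*
$$\mathcal C^n\max\left\{\frac{P_v}{n^{n/2}}\cdot\frac{a^{n+1}}{p\,\varepsilon},\ \ \frac{P_d}{n^n}\cdot\frac{P_v}{n^{n/2}}\cdot\frac{a^{3n-2}(a+L_2)^2}{p^2}\right\}.$$

It follows by Markov's inequality from a stronger statement.

**Theorem 1.6 (Homotopy-based; see Theorem 2.1).** *Under Assumptions 1.3 and 1.4 alone, the predictor–corrector method of Algorithm 1 finds an $\varepsilon$-approximate VI solution in expected time*
$$\mathcal C^n\,V\left(1+\frac{L_2}{a}+\ln\Bigl(1+\frac a\varepsilon\Bigr)\right).$$

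Both theorems also cover fixed points. Given $G:\mathcal B\to\mathcal B$, solve the VI for $F(x)=G(x)-x$ to accuracy $\varepsilon^2$. Taking $y=G(x)$ in Definition 1.2 gives $\|G(x)-x\|^2\le\varepsilon^2$. Densities are unchanged and the logarithm at most doubles, so the same bounds hold with $a=3+L_1$.

Algorithm 1 has the same homotopy, predictor and corrector as the algorithm of [ADD+25]. It chooses its step size locally, whereas theirs is fixed in advance, and it stops as soon as the gap is small. We make no claim about a fixed step size.

#### 1.1.2 Nash Equilibria and Cover-Based Search

Consider a random game with $m$ players, $n$ actions each, and payoffs in $[0,1]$. Let $U_{ij}(x)$ be the payoff to player $i$ for action $j$ when the others follow the mixed profile $x$. The profile is an *$\varepsilon$-Nash equilibrium* if no player gains more than $\varepsilon$ by deviating.

**Theorem 1.7 (Cover-based; [ADD+25, Theorems 2.2 and 3.3, Corollary 3.7], up to the value of $\mathcal C$).** *Let $0<\varepsilon\le1$.*

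1. *Suppose that, for every $x$, the vector $U(x)\in[0,1]^{mn}$ has density at most $M^{mn}$, where $M\ge1$, and can be computed in time $T$. Then there is an algorithm that always finds an $\varepsilon$-Nash equilibrium, using an expected $(\mathcal CmM)^{mn}(1+\lceil\log_2(4m/\varepsilon)\rceil)$ evaluations of $U$ and expected time at most $T$ times this bound.*
2. *Under Assumptions 1.3(i) and 1.4, there is an algorithm using only values of $F$ that always finds an $\varepsilon$-approximate VI solution, in expected time $\mathcal C^nV(1+\ln(1+a/\varepsilon))$.*

### 1.2 Proof Overview for Theorem 1.6

The algorithm follows a curve $\gamma$ of zeros of a map $K$ from $n+1$ dimensions to $n$. Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of its Jacobian. They are all at most $4$.

**The cost of the path.** Away from the boundary, a step of length proportional to $\sigma_n$ is safe. The number of steps is therefore of order $\int_\gamma ds/\sigma_n$.

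**The volume around the path.** For small $\delta$, the set $\{\|K\|\le\delta\}$ contains a tube around $\gamma$. Its cross-section is nearly an ellipsoid with semi-axes $\delta/\sigma_j$, so its volume is about
$$\omega_n\delta^n\int_\gamma\frac{ds}{\sigma_1\cdots\sigma_n}\ \ge\ \frac{\omega_n\delta^n}{4^{n}}\int_\gamma\frac{ds}{\sigma_n}.$$
In words, *the tube is thick wherever the algorithm is slow*.

**Taking expectations.** A fixed point lies in $\{\|K\|\le\delta\}$ with probability $O(\delta^n)$, by the density bound. The powers of $\delta$ cancel, leaving a bound on the expected number of steps. Shortening the steps near the boundary keeps every query inside $\mathcal B$ and costs a factor $\log(1/\varepsilon)$.

### 1.3 Further Related Work

The closest work is [ADD+25], which contains the only earlier proof of Theorem 1.5 that we know. From it we take the model, the normalized homotopy, the split at $t=1/4$, and the tangent estimate (4), which we reprove. The pruning idea in Section 3 is also from that paper, where it is credited to an anonymous reviewer.

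Our tools are classical. Bounding the number of adaptive steps by the integral of a condition number is due to Shub [Shu09] for polynomial systems, with an explicit algorithm in [DMS13]. In that setting, condition numbers are routinely averaged by the coarea formula [SS94, BP11, BC11]. Renegar [Ren88] studied the average cost of piecewise-linear path following.

Lemma 2.4 is a form of Kac's counting formula [Kac43]. Armentano, Azaïs and León [AAL23] use the same sublevel volume, together with Fatou's lemma and a density bound, to show that the singular zeros of a random field are negligible. What we add is the observation that this volume bounds the entire running time of the homotopy method.

The changes of variables in Section 3 are rescalings of the Kohlberg–Mertens parametrization [KM86] and of Robinson's normal map [Rob92].

**Organization.** Section 2 proves Theorems 1.5 and 1.6. Section 3, which is independent of it, proves Theorem 1.7.

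## 2 Smoothed Analysis of Path Following

### 2.1 The Path and Its Discretization

For $z=(x,t)\in\mathcal B\times[-1,1]$, put
$$g(x)=x+F(x)/a,\qquad K(z)=x-t\,g(x),\qquad J(z)=J_K(z)=\bigl[\,I-tJ_g(x)\ \ \ {-g(x)}\,\bigr].$$
Since $\|g\|\le2$ and $\|J_g\|\le2$, we have $\|J\|\le4$, and $J$ is Lipschitz with constant $L:=3+L_2/a$. Let $\sigma(z)$ be the least of the $n$ singular values of $J(z)$, and let $\Delta(z)$ be their product. Then
$$\Delta\le4^n\min\{1,\sigma\}.\tag{1}$$
Define the *margin* and the *safe radius* by
$$\mu(z)=\min\{1-\|x\|,\ 1-t\},\qquad r(z)=\min\{\mu(z),\ \sigma(z)/L\}.$$
Both are $1$-Lipschitz.

The function $\operatorname{gap}$ is Lipschitz with constant $L_0+2L_1\le2a$. At a zero $z=(x,t)$ of $K$ with $t\ge0$, we have $x=tg(x)$ and $F(x)=a(1-t)g(x)$. Hence, at such a zero,
$$\operatorname{gap}(x)=a\,\|g(x)\|\,(1-t)(1-\|x\|)\le2a\,\mu(z).\tag{2}$$

#### 2.1.1 Continuous Dynamics

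Let $\Omega$ be the open set where $\|x\|<1$, $|t|<1$ and $\sigma>0$. For $z\in\Omega$, let $v(z)$ be the unit vector in $\ker J(z)$ with $\det\binom{J(z)}{v(z)^\top}>0$. It is the normalized vector of signed maximal minors of $J(z)$, so it is locally Lipschitz. Let $\gamma:[0,S)\to\Omega$, with $S\le\infty$, be the maximal solution of
$$\gamma'=v(\gamma),\qquad\gamma(0)=0 .$$
It has unit speed, and $K(\gamma)=0$. We need three facts about it.

- *It has $t>0$ for all $s>0$.* The origin is the only zero of $K$ with $t=0$, and there $v$ is a positive multiple of $(g(0),1)$. So $\gamma$ enters $t>0$, and a first return to $t=0$ is impossible.
- *It is injective.* If $\gamma(s)=\gamma(s')$ with $s<s'$, uniqueness of solutions gives $\gamma(s'-s)=0$, contrary to the first fact.
- *It extends from $s$ to $s+\ell$ whenever $0\le\ell<r(\gamma(s))$.* Indeed, the open ball of radius $r(\gamma(s))$ about $\gamma(s)$ lies in $\Omega$.

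We do not assume that $S$ is finite or that $\gamma$ stays away from singular points.

#### 2.1.2 Path-Following Algorithm

Fix $c=1/100$.

> **Algorithm 1.** Start at $z=(x,t)=0$. While $\operatorname{gap}(x)>\varepsilon$:
>
> 1. *Step size.* Compute $h$ with $0.9\,c\,r(z)\le h\le c\,r(z)$.
> 2. *Predictor.* Set $y=z+h\,v(z)$.
> 3. *Corrector.* Replace $z$ by the solution $z^+$ of
> $$K(y)+J(y)(z^+-y)=0,\qquad\langle v(z),z^+-y\rangle=0.\tag{3}$$
>
> Return $x$.

The slack in step 1 avoids computing $\sigma$ exactly. Let $k\ge1$ be the least power of two with $k\ge5\ln n$. The number $\bigl(\operatorname{tr}[(JJ^\top)^{-k}]\bigr)^{-1/(2k)}$ lies between $n^{-1/(2k)}\sigma\ge0.9\sigma$ and $\sigma$, and we use it in place of $\sigma$. An iteration thus costs $O(1)$ oracle calls and $\mathrm{poly}(n)$ operations.

Any returned point is correct by the stopping rule. It remains to bound the number $N\le\infty$ of iterations. If $\varepsilon\ge a$ then $N=0$, so we assume $\varepsilon<a$.

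**Theorem 2.1.** *Under Assumptions 1.3 and 1.4, every iteration of Algorithm 1 is well defined, all queries lie in $\mathcal B$, and*
$$\mathbb E N\le400\cdot16^n\,V\bigl(2L+1+(n+1)\ln(4a/\varepsilon)\bigr).$$

### 2.2 Algorithm Analysis

This subsection is deterministic. Say that $z$ *shadows* a point $q$ of $\gamma$ if $\|z-q\|\le c\,r(q)/4$.

**Lemma 2.2 (One step).** *Suppose that $z$ shadows $q=\gamma(s)$, and put $\rho=r(q)$ and $b=c\rho$. Then $z,y\in\Omega$, the system (3) has a unique solution $z^+$, and $z^+$ shadows $\gamma(s+\lambda)$ for some $\lambda\in[b/2,2b]$.*

**Proof.** Let $\tau=v(q)$. If $\|u-q\|<\rho$, then $u\in\Omega$ and
$$\|J(q)v(u)\|=\|(J(q)-J(u))v(u)\|\le L\|u-q\|.$$
Since $\sigma(q)\ge L\rho$, the component of $v(u)$ orthogonal to $\tau$ has norm at most $\|u-q\|/\rho<1$. So $\langle v(u),\tau\rangle$ does not vanish on this ball, and it is positive by continuity. It follows that
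$$\|v(u)-\tau\|\le2\|u-q\|/\rho.\tag{4}$$

*Predictor.* We have $\|z-q\|\le b/4$. As $r$ is $1$-Lipschitz, this gives $|h-b|\le0.11b$, and so $\|y-q\|\le2b$. Hence $z,y\in\Omega$ and $\sigma(y)\ge L\rho/2$. By (4), $\|v(z)-\tau\|\le c/2$ and $\|v(y)-\tau\|\le4c$. Thus $\langle v(z),v(y)\rangle\ge0.95$, and (3) is nonsingular.

*Corrector.* Since $K(q)=0$, Taylor's formula gives $\|K(y)+J(y)(q-y)\|\le2Lb^2$. Comparing with (3), we get $\|J(y)(z^+-q)\|\le2Lb^2$. Decomposing $z^+-q$ along and orthogonally to $v(y)$ therefore yields
$$z^+-q=\lambda\,v(y)+e,\qquad\|e\|\le2Lb^2/\sigma(y)\le4cb.$$
The second equation in (3) says that $\lambda\langle v(z),v(y)\rangle=h+\langle v(z),z-q-e\rangle$. The right side is within $0.4b$ of $b$, so $\lambda\in[b/2,2b]$.

*Comparison with the path.* Integrating (4) along $\gamma$ gives $\|\gamma(s+\lambda)-q-\lambda\tau\|\le\lambda^2/\rho\le4cb$. Therefore
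$$\|z^+-\gamma(s+\lambda)\|\le\|e\|+\lambda\|v(y)-\tau\|+4cb\le16cb=0.16\,b.$$
This is less than $c\,r(\gamma(s+\lambda))/4$, which is at least $c(\rho-2b)/4=0.245\,b$. ∎

Put $\eta=\varepsilon/(4a)$ and define the continuous weight
$$w=L+\frac1{\max\{\mu,\eta\}}.$$
It does not depend on the realization of $F$.

**Lemma 2.3 (Counting steps).** *All iterations are well defined, and $N\le400\cdot4^n\int_\gamma(w/\Delta)\,ds$.*

**Proof.** The initial point shadows $\gamma(0)$. By induction, Lemma 2.2 assigns consecutive arcs $\gamma([s,s+\lambda])$ to the iterations. On such an arc $\rho/2\le r\le2\rho$, so the arc contributes at least $(b/2)/(2\rho)=1/400$ to $\int ds/r$.

Let $z=(x,t)$ be the iterate at the start of the iteration. Every point $q'$ of its arc satisfies $\|z-q'\|\le3b\le\rho/2\le\mu(q')$. The algorithm did not stop at $z$, so (2) and the Lipschitz bound on the gap give
$$\varepsilon<\operatorname{gap}(x)\le4a\,\mu(q').$$
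Thus $\mu>\eta$ on the arc, and (1) gives
$$\frac1r\le\frac L\sigma+\frac1\mu\le\frac{4^n\,w}{\Delta}$$
there. Summing over the arcs proves the lemma. ∎

### 2.3 Volume Bounds

Let $Z_\delta=\{z\in\mathcal B\times[0,1]:\|K(z)\|\le\delta\}$, and define its normalized weighted volume
$$W_\delta=\frac1{\omega_n\delta^n}\int_{Z_\delta}w\,dz .$$

**Lemma 2.4 (Volume of the tube).** *For every realization of $F$, we have $\int_\gamma(w/\Delta)\,ds\le\liminf_{\delta\to0}W_\delta$.*

**Proof.** Let $\Omega_+=\Omega\cap\{t>0\}$, and let $\Gamma$ be the zero set of $K$ in $\Omega_+$. It is a one-dimensional $C^1$ manifold with unit tangent $v$. We claim that every continuous $\varphi$ with compact support in $\Omega_+$ satisfies
$$\lim_{\delta\to0}\frac1{\omega_n\delta^n}\int_{Z_\delta}\varphi\,dz=\int_\Gamma\frac\varphi\Delta\,ds.\tag{5}$$

For $z_0\in\Omega_+$, put $\tau=v(z_0)$ and $\Phi(z)=(K(z),\langle\tau,z\rangle)$. Then $|\det J_\Phi|=\Delta\,|\langle\tau,v\rangle|$, so $\Phi$ is a diffeomorphism on a neighborhood of $z_0$. By a partition of unity, we may assume that $\varphi$ is supported in one such neighborhood.

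The function $\psi=(\varphi/|\det J_\Phi|)\circ\Phi^{-1}$, extended by zero, is continuous and compactly supported on $\mathbb R^n\times\mathbb R$. Changing variables,
$$\frac1{\omega_n\delta^n}\int_{Z_\delta}\varphi\,dz=\frac1{\omega_n\delta^n}\int_{\|\xi\|\le\delta}\int_{\mathbb R}\psi(\xi,\zeta)\,d\zeta\,d\xi\ \longrightarrow\ \int_{\mathbb R}\psi(0,\zeta)\,d\zeta .$$
Along $\Gamma$ we have $d\zeta=|\langle\tau,v\rangle|\,ds$, which proves (5).

Now let $\varphi\ge0$ increase to $w$ on $\Omega_+$. Monotone convergence gives $\int_\Gamma(w/\Delta)\,ds\le\liminf W_\delta$. The lemma follows because $\gamma$ maps $(0,S)$ injectively into $\Gamma$. ∎

The next lemma is the only place where the distribution of $F$ enters.

**Lemma 2.5 (Expected volume).** *For $0<\delta\le1/4$, we have $\mathbb EW_\delta\le4^nV\bigl(2L+1+(n+1)\ln(1/\eta)\bigr)$.*

**Proof.** For $t\le1/4$, the map $tg$ is $\frac12$-Lipschitz and bounded by $\frac12$. So the slice of $Z_\delta$ at height $t$ has diameter at most $4\delta$ and lies in $\|x\|\le3/4$. Its volume is at most $\omega_n(4\delta)^n$, and on it $w\le L+4\le4L$. These slices together contribute at most $4^nL\le4^nVL$ to $W_\delta$.

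For a fixed $z=(x,t)$ with $t\ge1/4$, the event $z\in Z_\delta$ confines $F(x)$ to a fixed ball of radius $a\delta/t\le4a\delta$. It therefore has probability at most $V(4\delta)^n$. By Fubini's theorem, these points contribute at most $4^nV\bar w$ to $\mathbb EW_\delta$, where $\bar w$ is the mean of $w$ over $\mathcal B\times[0,1]$. The fraction of this cylinder where $\mu<1/\alpha$ is at most $(n+1)/\alpha$, so
$$\bar w\le L+1+\int_1^{1/\eta}\frac{n+1}{\alpha}\,d\alpha=L+1+(n+1)\ln(1/\eta).$$
Adding the two contributions proves the lemma. ∎

### 2.4 Final Analysis

**Proof of Theorems 2.1 and 1.6.** By Lemmas 2.2–2.4, the algorithm is well defined, queries only points of $\mathcal B$, and satisfies
$$N\le400\cdot4^n\liminf_{k\to\infty}W_{1/k}.$$
Fatou's lemma and Lemma 2.5 give Theorem 2.1. Multiplying by the cost of an iteration gives Theorem 1.6. ∎

**Proof of Theorem 1.5.** We use $\omega_n\le\mathcal C^nn^{-n/2}$ and $\ln(1+a/\varepsilon)\le a/\varepsilon$. By Theorem 1.6 and Markov's inequality, with probability at least $1-p$ the running time is at most
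$$\mathcal C^n\,\frac{P_v\,a^n}{n^{n/2}}\max\left\{\frac a{p\,\varepsilon},\ \frac{a+L_2}{a\,p}\right\}.$$
The first term is the first term of Theorem 1.5.

For the second, note that $(F(x),u^\top J_F(x))$ lies in a product of two balls of radius $a$. Hence $1\le P_d\,\omega_n^2a^{2n}\le\mathcal C^nP_d\,a^{2n}/n^n$. Multiplying our second term by this last quantity and by $(a+L_2)/(ap)\ge1$ can only increase it, and the result is the second term of Theorem 1.5. ∎

## 3 Smoothed Analysis of Cover-Based Search

Both parts of Theorem 1.7 reduce to bisecting cubes.

**Lemma 3.1 (Pruning).** *Let $\|\cdot\|_*$ be a norm on $\mathbb R^k$. Let $\Psi:\mathbb R^k\to\mathbb R^k$ be a random map such that, for all $z,z'$ and all $s>0$,*
$$\|\Psi(z)-\Psi(z')\|_*\le\Lambda\|z-z'\|_\infty,\qquad\Pr[\|\Psi(z)\|_*\le s]\le\beta s^k.$$
*Suppose that $\Psi$ always has a zero in one of $A$ given closed axis-parallel unit cubes. Then, for every integer $D\ge0$, one can always find $z$ with $\|\Psi(z)\|_*\le\Lambda2^{-D-1}$, using at most $A(1+D\beta\Lambda^k)$ evaluations in expectation.*

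**Proof.** Start with the given cubes. At level $\ell=0,\dots,D$, keep a cube if its center satisfies $\|\Psi\|_*\le\Lambda2^{-\ell-1}$. If $\ell<D$, split each kept cube into $2^k$ equal cubes. A cube containing a zero is always kept, so some center survives level $D$.

There are $A2^{\ell k}$ possible cubes at level $\ell$, and each is kept with probability at most $\beta(\Lambda2^{-\ell-1})^k$. So level $\ell+1$ costs at most $A\beta\Lambda^k$ evaluations in expectation. ∎

In both applications the initial cubes are easy to list, and the overhead per evaluation is polynomial in $k$.

### 3.1 Proof of Theorem 1.7 for Nash Equilibria

For $z\in\mathbb R^{m\times n}$, let $\lambda_i$ be the unique solution of $\sum_j(z_{ij}-\lambda_i)_+=n$. It can be found by sorting. Define a mixed profile $x=x(z)$ and a map $\Psi$ by
$$x_{ij}=(z_{ij}-\lambda_i)_+/n,\qquad\Psi_{ij}(z)=\min\{z_{ij},\lambda_i\}-U_{ij}(x).$$
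If $\|\Psi(z)\|_\infty\le\varepsilon/2$, then every action of player $i$ pays at most $\lambda_i+\varepsilon/2$, and every action in the support of $x_i$ pays at least $\lambda_i-\varepsilon/2$. So $x$ is an $\varepsilon$-Nash equilibrium. We apply Lemma 3.1 with $k=mn$ and the sup norm.

- *Lipschitz bound.* Each $\lambda_i$ is monotone in $z$ and commutes with adding a constant to all coordinates, so it is $1$-Lipschitz. Hence $\|x_i(z)-x_i(z')\|_1\le2\|z-z'\|_\infty$. Changing one opponent at a time gives $|U_{ij}(x)-U_{ij}(x')|\le\sum_{l\ne i}\|x_l-x_l'\|_1$. We may take $\Lambda=2m$.
- *Density.* For fixed $z$, the vector $\Psi(z)$ is a fixed translate of $-U(x(z))$. We may take $\beta=(2M)^{mn}$.
- *A zero.* Let $x^*$ be a Nash equilibrium, and put $z=nx^*+U(x^*)$. Then $\lambda_i$ is the equilibrium payoff of player $i$, $x(z)=x^*$, and $\Psi(z)=0$. Each row of $z$ is nonnegative with sum at most $2n$. So $A=\binom{3n}{n}^m\le8^{mn}$ lattice cubes suffice.

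With $D=\lceil\log_2(2m/\varepsilon)\rceil$, the expected number of evaluations is at most $(1+D)(32mM)^{mn}$. ∎

### 3.2 Proof of Theorem 1.7 for Variational Inequalities

For $z\in\mathbb R^n$, put $u=z/\sqrt n$, let $x$ be the Euclidean projection of $u$ onto $\mathcal B$, and set
$$\Psi(z)=u-x-F(x)/a.$$
Since $\langle u-x,y-x\rangle\le0$ for all $y\in\mathcal B$, we have $\operatorname{gap}(x)\le2a\|\Psi(z)\|$. The two inequalities of Lemma 3.1 hold for the Euclidean norm with $\Lambda=3$ and $\beta=V$.

The map $u\mapsto x+F(x)/a$ sends the ball of radius $2$ into itself. By Brouwer's theorem, $\Psi$ has a zero with $\|u\|\le2$, and hence with $\|\lfloor z\rfloor\|_1\le3n$. So $A\le2^n\binom{4n}{n}\le32^n$ lattice cubes suffice.

With $D=\lceil\log_2(1+3a/\varepsilon)\rceil$, the output has gap at most $\varepsilon$, and the expected number of evaluations is at most $96^nV(1+D)$. ∎

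## References

[AAL23] D. Armentano, J.-M. Azaïs and J. R. León. On a general Kac–Rice formula for the measure of a level set. arXiv:2304.07424.

[ADD+25] I. Attias, Y. Dagan, C. Daskalakis, R. Yao and M. Zampetakis. Smoothed analysis of Nash equilibrium and fixed point computation, and efficiency of the homotopy method. arXiv:2501.10884.

[AG03] E. L. Allgower and K. Georg. *Introduction to Numerical Continuation Methods*. SIAM, 2003.

[BC11] P. Bürgisser and F. Cucker. On a problem posed by Steve Smale. *Ann. of Math.* 174, 2011.

[BP11] C. Beltrán and L. M. Pardo. Fast linear homotopy to find approximate zeros of polynomial systems. *Found. Comput. Math.* 11, 2011.

[CMY78] S.-N. Chow, J. Mallet-Paret and J. A. Yorke. Finding zeroes of maps: homotopy methods that are constructive with probability one. *Math. Comp.* 32, 1978.

[DMS13] J.-P. Dedieu, G. Malajovich and M. Shub. Adaptive step size selection for homotopy methods to solve polynomial equations. *IMA J. Numer. Anal.* 33, 2013. arXiv:1104.2084.

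[HPV89] M. D. Hirsch, C. H. Papadimitriou and S. A. Vavasis. Exponential lower bounds for finding Brouwer fixed points. *J. Complexity* 5, 1989.

[Kac43] M. Kac. On the average number of real roots of a random algebraic equation. *Bull. Amer. Math. Soc.* 49, 1943.

[KLY76] R. B. Kellogg, T. Y. Li and J. Yorke. A constructive proof of the Brouwer fixed-point theorem and computational results. *SIAM J. Numer. Anal.* 13, 1976.

[KM86] E. Kohlberg and J.-F. Mertens. On the strategic stability of equilibria. *Econometrica* 54, 1986.

[Ren88] J. Renegar. Rudiments of an average case complexity theory for piecewise-linear path following algorithms. *Math. Programming* 40, 1988.

[Rob92] S. M. Robinson. Normal maps induced by linear transformations. *Math. Oper. Res.* 17, 1992.

[Rub16] A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. *FOCS*, 2016.

[Shu09] M. Shub. Complexity of Bezout's theorem VI: geodesics in the condition (number) metric. *Found. Comput. Math.* 9, 2009.

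[SS94] M. Shub and S. Smale. Complexity of Bezout's theorem V: polynomial time. *Theoret. Comput. Sci.* 133, 1994.

[ST04] D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. *J. ACM* 51, 2004.
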